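\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,euscript,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\EuScript{C}}
\newcommand{\A}{\EuScript{A}}
\newcommand{\K}{\EuScript{K}}
\newcommand{\Y}{\EuScript{Y}}
\newcommand{\Spc}{\EuScript{S}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\sfop}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Map}{\sfop{Map}}
\newcommand{\Fun}{\sfop{Fun}}
\newcommand{\Fam}{\sfop{Fam}}
\newcommand{\isContr}{\sfop{isContr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\tot}{{\textstyle\int}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:mono}(1)}
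\newtheorem*{thmB}{Theorems \ref{thm:mono}(2), \ref{thm:zero} and \ref{thm:trunc}}
\newtheorem*{thmC}{Theorem \ref{thm:sharp}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Constructing Pushouts in Locally Cartesian Closed $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a locally Cartesian closed $\infty$-category with a subobject classifier, we
construct pushouts of monomorphisms along $0$-truncated maps and show that they
satisfy descent. Given enough universes, we do the same for monomorphisms along
all truncated maps and for pairs of $0$-truncated maps, and we show that the
$\infty$-category of $n$-truncated objects has all finite colimits for every $n$.
The truncation bounds are optimal.
\end{abstract}

\maketitle

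\section{Introduction}

\subsection*{Finite Colimits from Logical Structure}

A theorem of Mikkelsen and Par\'e \cite{Mik,Par} says that finite limits,
exponentials and a subobject classifier force a $1$-category to have finite
colimits. The definitions of \emph{elementary $\infty$-topos} proposed by Shulman
and Rasekh \cite{Shu17,Ras18} include finite colimits as an axiom, and one would
like to know how much of this axiom is needed.

Frey and Rasekh \cite{FR} showed that a locally Cartesian closed
$\infty$-category with a subobject classifier has finite coproducts satisfying
descent. They also showed that it need not have pushouts, and asked whether
universes would supply them. We determine which truncation conditions on the two
maps of a span guarantee a pushout, both with and without universes. Our first
result has the same hypotheses as theirs.

\begin{thmA}
Let $\C$ be a locally Cartesian closed $\infty$-category with a subobject
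classifier. If $A\to B$ is a monomorphism and $A\to C$ is $0$-truncated, then the
pushout $D=B\sqcup_AC$ exists, and pullback induces an equivalence
\[
\C_{/D}\longrightarrow \C_{/B}\times_{\C_{/A}}\C_{/C}.
\]
\end{thmA}

We call a pushout with this descent property \emph{effective}. The objects $A$,
$B$ and $C$ need not be truncated. Taking $A$ to be initial gives the binary
coproducts of \cite{FR}.

\subsection*{What do universes add?}

With universes we obtain considerably more.

\begin{thmB}
Suppose in addition that $\C$ has enough universes. Then:
\begin{enumerate}
\item monomorphisms have effective pushouts along $n$-truncated maps, for every
finite $n$;
\item every span of $0$-truncated maps has an effective pushout;
\item for every finite $n\geq-1$, the full subcategory $\C^{\leq n}$ of
$n$-truncated objects is reflective and has all finite colimits.
\end{enumerate}
\end{thmB}

Part (3) extends the Mikkelsen--Par\'e theorem, which is the case $n=0$, to all
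finite truncation levels. Truncated higher inductive types were encoded by
Awodey, Frey and Speight \cite{AFS} using an impredicative universe, which we do
not assume. The closest precedent for (2) is the construction of the circle as
the type of $\mathbb Z$-torsors by Bezem, Buchholtz, Grayson and Shulman
\cite{BBGS}, which treats the span $1\leftarrow 1+1\to1$.

Pushouts along monomorphisms and pushouts of $0$-truncated maps have been studied
by Sattler and Vezzosi \cite{SV} and by W\"arn \cite{War}, respectively, assuming
that they exist. Our proofs of (2) and (3) rely on W\"arn's \emph{zigzag
construction}, which describes the path spaces of a given pushout. We use it in
the other direction: we build the path spaces first and recover the pushout from
them.

\subsection*{Can the bounds be improved?}

They cannot. Say that a span has \emph{type $(m,n)$} if one of its maps is
$m$-truncated and the other is $n$-truncated, where `$\infty$-truncated' imposes
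no condition.

\begin{thmC}
Let $-1\leq m\leq n\leq\infty$. Spans of type $(m,n)$ have pushouts
\begin{enumerate}
\item in every locally Cartesian closed $\infty$-category with a subobject
classifier if and only if $m=-1$ and $n\leq0$;
\item in every such $\infty$-category with enough universes if and only if either
$m=-1$ and $n<\infty$, or $m=n=0$.
\end{enumerate}
\end{thmC}

We do not claim as new the bare fact that universes fail to give all pushouts.
The space of small $n$-types is an $(n+1)$-type, so the $\infty$-category of
truncated spaces considered in \cite{FR} already has enough universes in our
sense; see \cite{Ane,AP,Mar} for related settings. This leaves open what happens
if universes are also required to be closed under those finite colimits that
exist. Theorem~\ref{thm:counter} shows that pushouts can fail to exist even then.

\subsection*{Structure of the paper}

Section~\ref{sec:language} fixes the internal language, and
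Section~\ref{sec:spans} gives a fiberwise criterion for effective pushouts.
Section~\ref{sec:mono} treats pushouts along monomorphisms. Assuming universes,
we construct natural numbers in Section~\ref{sec:nno}, pushouts of $0$-truncated
maps in Section~\ref{sec:covers}, and truncated pushouts in
Section~\ref{sec:trunc}. Section~\ref{sec:topos} contains the counterexamples and
the consequences for elementary $\infty$-toposes.

\subsection*{\texorpdfstring{$\infty$}{oo}-Categorical Conventions}

We follow \cite{Lur} and write $\Spc$ for the $\infty$-category of spaces. Local
Cartesian closure includes finite limits. In
Sections~\ref{sec:language}--\ref{sec:trunc}, $\C$ is a locally Cartesian closed
$\infty$-category with a subobject classifier $\Omega$. For the examples with
universes in Section~\ref{sec:topos} we assume arbitrarily large inaccessible
cardinals, as is needed already for $\Spc$ to have enough universes.

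\section{Some Facts about the Internal Language}\label{sec:language}

We argue in the informal type theory of \cite{HoTT}, with dependent sums,
dependent products, identity types and function extensionality, and without
higher inductive types. A \emph{context} is an object of $\C$, and a \emph{type}
in that context is a map into it. This is legitimate because type theory is
interpreted in the $\infty$-topos of sufficiently large presheaves on $\C$
\cite{Shu19}, and the Yoneda embedding is fully faithful and preserves finite
limits and dependent products. All contexts and types below are representable.
Our hypotheses pass to slices, so every result can be applied in every context.

\subsection{Propositions and sets}

An \emph{$n$-type} is an $n$-truncated type. \emph{Propositions} are
$(-1)$-types, \emph{sets} are $0$-types, and every type is an $\infty$-type.
Since $\Omega$ classifies all propositions, the type
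\[
\|X\|=\prod_{Q:\Omega}\bigl((X\to Q)\to Q\bigr)
\]
is the universal proposition receiving a map from $X$. The same method defines
$\bot$, $\vee$ and $\exists$, and hence images and surjections. The proposition
$\bot$ is a strict initial object $0$, and $\C$ has finite coproducts satisfying
descent \cite{FR}.

The sets in any context form an elementary topos. We write $\pi_0X$ for the image
of the map $X\to\Omega^X$ sending $x$ to $\lambda y.\,\|x=y\|$. The surjection
$X\to\pi_0X$ identifies $x$ and $y$ exactly when $\|x=y\|$, so it is universal
among maps from $X$ to sets.

A condition on `all types' or `all families' is always a schema, ranging over all
extensions of the current context. It is therefore stable under substitution. If
each instance of the schema is a proposition, then in proving it we may use a
hypothesis $\|X\|$ by assuming an element of $X$, and a hypothesis $P\vee Q$ by
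distinguishing cases. We call this arguing \emph{locally}. It is the role played
by the object of contractibility in \cite{FR}.

\subsection{Universes}

A \emph{universe} is a map $U_*\to U$ such that, for every $X$, pullback defines
a monomorphism from $\Map(X,U)$ to the core of $\C_{/X}$. Internally it is a
univalent family \cite{GK}. Its pullbacks are called \emph{$U$-small}. By
univalence, being $U$-small is a proposition.

\begin{definition}\label{def:universes}
A universe is \emph{closed} if its small maps contain the identities and are
closed under composition, diagonals and dependent products. We say that $\C$ has
\emph{enough universes} if every map is small for some closed universe.
\end{definition}

Using coproducts, we can then make any finite list of maps small at once. In our
constructions closed universes are always chosen so that $\Omega$ is small. Every
proposition $P$ is then small, since $P\simeq(P=_\Omega\top)$. A set admitting a
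surjection from a small type $K$ embeds in $\Omega^K$, and so is small too.

\section{Spans and Descent}\label{sec:spans}

In this section we show how to recognize a pushout from its fibers. Fix a span
\[
S=(B\xleftarrow{f}A\xrightarrow{g}C).
\]
A \emph{vertex} of $S$ is an element of $B+C$. A \emph{local system} $E$ on $S$
consists of types $E_v$ indexed by the vertices and equivalences
$e_a:E_{fa}\simeq E_{ga}$ for $a:A$. Thus it is an object of
$\C_{/B}\times_{\C_{/A}}\C_{/C}$. Its type of \emph{sections} is
\[
\Gamma(S,E)=\sum_{s:\prod_bE_b}\ \sum_{t:\prod_cE_c}\ \prod_{a:A}
\bigl(e_a(s(fa))=t(ga)\bigr),
\]
which has evaluation maps $\ev_v:\Gamma(S,E)\to E_v$. A cocone on $S$ with tip
$D$ has a \emph{fiber span} $S_d$ for each $d:D$, and every family over $D$
restricts to a local system on $S$.

\begin{definition}
Let $-1\leq k\leq\infty$.
\begin{enumerate}
\item The span $S$ is \emph{$k$-contractible} if $\|B+C\|$ holds and $\ev_v$ is
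an equivalence for all local systems of $k$-types and all vertices $v$.
\item A \emph{$k$-pushout} of $S$ is a cocone whose tip $D$ is a $k$-type, such
that $\prod_dZ(d)\to\Gamma(S,Z)$ is an equivalence for all families $Z$ of
$k$-types over $D$.
\end{enumerate}
\end{definition}

Pullback functors preserve colimits, so $\infty$-pushouts are just pushouts.

\begin{lemma}\label{lem:vertex}
If $v$ is a vertex such that $\ev_v$ is an equivalence for all local systems of
$k$-types, then $S$ is $k$-contractible.
\end{lemma}
\begin{proof}
Let $E$ be such a system. Since $e_a\circ\ev_{fa}=\ev_{ga}$, the propositions
`$\ev_w$ is an equivalence' form a local system as $w$ varies. This system has an
element at $v$, and hence a section.
\end{proof}

\begin{proposition}\label{prop:recognition}
Consider a cocone on $S$ with tip $D$ and $k$-contractible fiber spans.
\begin{enumerate}
\item If $D$ is a $(k+1)$-type, the cocone is a $(k+1)$-pushout.
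\item If $k=\infty$, the cocone is an effective pushout.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $\Gamma(S,Z)\simeq\prod_d\Gamma(S_d,Z(d))$, where $Z(d)$ is regarded
as a constant system. It therefore suffices to show that the inclusion of
constant sections $\delta:W\to\Gamma(S_d,W)$ is an equivalence for every
$(k+1)$-type $W$. Locally $S_d$ has a vertex $v$, and $\ev_v\circ\delta=\id$.
Given a section $t$, the types $(t_v=t_w)$ form a local system of $k$-types as
$w$ varies. It has the element $\refl$ at $v$, and hence a section. Such a
section is an identification $\delta(t_v)=t$.

(2) The cocone is a pushout by (1). Write $i,h,j$ for the maps from $B,A,C$ to
$D$, and $E_B,E_A,E_C$ for the components of a local system $E$. The functor
$\C_{/D}\to\C_{/B}\times_{\C_{/A}}\C_{/C}$ has the right adjoint
\[
E\longmapsto i_*E_B\times_{h_*E_A}j_*E_C.
\]
This is the family $d\mapsto\Gamma(S_d,E)$. The counit consists of the evaluation
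maps, so it is invertible. The left adjoint is conservative, because $B+C\to D$
is surjective and being an equivalence is a proposition. By a triangle identity
the unit is invertible as well.
\end{proof}

\section{Pushouts along Monomorphisms}\label{sec:mono}

In this section we use the partial map classifier, as in \cite{FR}, to reduce
pushouts along monomorphisms to pushouts of spans $X\leftarrow X\times P\to P$
with $P$ a proposition. Such a pushout makes $X$ contractible where $P$ holds. It
is the \emph{closed modality} of \cite{RSS}, where pushouts are assumed.

For a set $X$ we can find it inside $\Omega^X$, but subobjects of $\Omega^X$ are
always sets. To go further, we first treat $X^P$, which may be a set even if $X$
is not truncated. We then restore the fibers of $X\to X^P$ by a dependent
product.

\begin{definition}
Let $P$ be a proposition.
\begin{enumerate}
\item A type $Z$ is \emph{$P$-closed} if $P\to\isContr(Z)$.
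\item A type $F$ is \emph{$P$-connected} if $Z\to Z^F$ is an equivalence for all
$P$-closed $Z$.
\item A type $F$ is \emph{$P$-negligible} if $P\vee\|F\|$ holds and its identity
types are $P$-connected.
\item A \emph{$P$-collapse} of $X$ is a map from $X$ to a $P$-closed type whose
fibers are $P$-negligible.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:negligible}
Let $F$ be $P$-negligible.
\begin{enumerate}
\item For every family $Z$ of $P$-closed types over $F$ and every $x_0:F$,
evaluation $\prod_xZ(x)\to Z(x_0)$ is an equivalence.
\item $F$ is $P$-connected.
\item The span $F\leftarrow F\times P\to P$ is $\infty$-contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Evaluation is the composite
$\prod_xZ(x)\simeq\prod_x((x_0=x)\to Z(x))\simeq Z(x_0)$.

(2) Let $Z$ be $P$-closed and argue locally. If $P$ holds, then $Z$ and $Z^F$ are
contractible. If we have $x_0:F$, then $Z\to Z^F$ is a section of the equivalence
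in (1).

(3) We argue locally and use Lemma~\ref{lem:vertex}. If $P$ holds, the span is
$F\xleftarrow{\sim}F\to1$, and evaluation at the right vertex is an equivalence.
Suppose instead that we have $x_0:F$. Given a local system with equivalences
$e_{x,p}:E_x\simeq E_p$, and given $t:\prod_{p:P}E_p$, put
\[
Z_t(x)=\sum_{u:E_x}\prod_{p:P}\bigl(e_{x,p}(u)=t(p)\bigr).
\]
If $P$ holds this is a fiber of an equivalence, so it is $P$-closed. By (1), the
type of sections is
\[
\sum_t\prod_xZ_t(x)\simeq\sum_tZ_t(x_0)\simeq E_{x_0},
\]
where the last step contracts $t$ together with its identification with
$\lambda p.\,e_{x_0,p}(u)$. The composite is $\ev_{x_0}$.
\end{proof}

The induction in the next proof follows Rijke's construction of truncations
\cite{Rij}; compare also the sheafification of Quirin and Tabareau \cite{QT}.

\begin{lemma}\label{lem:collapse}
Every set has a $P$-collapse in which any two points $x,y$ of a fiber satisfy
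$P\vee(x=y)$. If $\C$ has enough universes, every $n$-type with $n$ finite has a
$P$-collapse.
\end{lemma}
\begin{proof}
In both cases we define a map $q:X\to W^X$ with $W$ a $P$-closed type, and
restrict its codomain to
\[
Y=\{r:W^X\mid P\vee\exists x.\,\|qx=r\|\}.
\]
Then $Y$ is $P$-closed and every fiber $F$ of $X\to Y$ satisfies $P\vee\|F\|$. It
remains to check that the identity types of $F$ are $P$-connected.

If $X$ is a set, take $W=\{Q:\Omega\mid P\to Q\}$ and
$qx=\lambda z.\,(P\vee z=x)$. Then $qx=qy$ implies $P\vee(x=y)$. In either case
$Z\to Z^{(x=y)}$ is an equivalence for all $P$-closed $Z$, as required.

Suppose the claim holds for $n$-types in all contexts, and let $X$ be an
$(n+1)$-type. In the context $x,y:X$ choose a $P$-collapse
$\eta:(x=y)\to R(x,y)$, and then a closed universe $U$ for which $R$ is small.
Let $W\subseteq U$ be the subtype of $P$-closed types. It is itself $P$-closed by
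univalence. Put $qx=R(-,x)$. By Lemma~\ref{lem:negligible}(2) and path induction
we have an equivalence
\[
\epsilon:\prod_z\bigl(R(z,x)\to R(z,y)\bigr)
\simeq\prod_z\bigl((z=x)\to R(z,y)\bigr)\simeq R(x,y),
\]
which sends transport along $p:x=y$ to $\eta(p)$.

Every $\phi$ in the domain of $\epsilon$ is a fiberwise equivalence. Indeed,
since $\eta$ is a collapse, locally either $P$ holds or $\epsilon(\phi)=\eta(p)$
for some $p$. In the first case all values of $R$ are contractible, and in the
second $\phi$ is transport along $p$. Univalence now identifies $(qx=qy)$ with
$R(x,y)$, and $\ap_q$ with $\eta$. The identity types of $F$ are fibers of
$\ap_q$, so they are $P$-connected by Lemma~\ref{lem:negligible}(2).
\end{proof}

\begin{lemma}\label{lem:extend}
If $X^P$ has a $P$-collapse $q$, then $X$ has a $P$-collapse each of whose fibers
is a fiber of $q$.
\end{lemma}
\begin{proof}
Write $F_y$ for the fibers of $q:X^P\to Y$, and $Z(u)$ for the fibers of the map
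$X\to X^P$. The latter map is an equivalence if $P$ holds, so the types $Z(u)$
are $P$-closed. Hence so are $W(y)=\prod_{u:F_y}Z(u)$ and $\sum_yW(y)$. By
Lemma~\ref{lem:negligible}(1) we have $W(y)\simeq Z(u)$ for $u:F_y$. The required
map is
\[
X\simeq\sum_{y:Y}\sum_{u:F_y}Z(u)\simeq\sum_{y:Y}F_y\times W(y)
\longrightarrow\sum_{y:Y}W(y).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:mono}
Let $B\xleftarrow{f}A\xrightarrow{g}C$ be a span with $f$ a monomorphism. It has
an effective pushout if
\begin{enumerate}
\item $g$ is $0$-truncated, or
\item $\C$ has enough universes and $g$ is $n$-truncated for some finite $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $n=0$ in case (1). Let $\overline C=\sum_{P:\Omega}C^P$, and write $P_w$ for
the first component of $w:\overline C$. Then $C$ is the subtype of $\overline C$
on which $P_w$ holds. The span is a partial map from $B$ to $C$, so it defines a
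map $B\to\overline C$ whose pullback to $C$ is $g$. Let $X_w$ be the fiber of this
map over $w$.

If $P_w$ holds, then $X_w$ is a fiber of $g$. Hence $(X_w)^{P_w}$ is a product of
$n$-types, and so an $n$-type. Lemmas~\ref{lem:collapse} and~\ref{lem:extend}
give a $P_w$-collapse $X_w\to Y_w$. Summing over $w$ we get a map
$i:B\to D=\sum_wY_w$. As $Y_w$ is $P_w$-closed, $D\to\overline C$ is an
equivalence over $C$. We thus have pullback squares
\[
\begin{tikzcd}
A\ar[r,"g"]\ar[d,tail,"f"']&C\ar[r,equal]\ar[d,tail,"j"]&C\ar[d,tail]\\
B\ar[r,"i"]&D\ar[r]&\overline C.
\end{tikzcd}
\]
The fiber span of the left square over $(w,y):D$ is
$F\leftarrow F\times P_w\to P_w$, where $F$ is the fiber of $X_w\to Y_w$ over
$y$. We conclude by Lemma~\ref{lem:negligible}(3) and
Proposition~\ref{prop:recognition}.
\end{proof}

\begin{remark}\label{rem:sets}
In case (1) the construction gives three further facts. The map $j$ is a
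monomorphism. If $i(x)=i(y)$, then $\|x=y\|$ holds or both $x$ and $y$ lie in
$A$; this follows from the descriptions of the fibers in
Lemmas~\ref{lem:collapse} and~\ref{lem:extend}. Finally, if $A,B,C$ are small
sets for a closed universe, then so is $D$, because it is built from them and
$\Omega$ by sums, products and identity types.
\end{remark}

\section{Natural Numbers}\label{sec:nno}

From here until the end of Section~\ref{sec:trunc} we assume that $\C$ has enough
universes. Rasekh \cite{Ras21} constructs a natural number object in any
elementary $\infty$-topos, starting from the circle. Since the circle is not yet
available to us, we start from a universe. The passage from induction for
propositions to induction for all types is the standard one by finite
approximations; compare \cite{Ras21}.

\begin{proposition}\label{prop:nno}
The topos of sets has a natural number object $N$. For every family $Z$ over $N$,
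every $z:Z(0)$ and all maps $h_m:Z(m)\to Z(m+1)$, the type
\[
H=\sum_{t:\prod_mZ(m)}(t_0=z)\times\prod_m(t_{m+1}=h_mt_m)
\]
is contractible.
\end{proposition}
\begin{proof}
Let $U_0$ be the type of sets in a closed universe. It contains $0$ and is closed
under $X\mapsto X+1$, by Remark~\ref{rem:sets}. Define an endomorphism of the set
$\Omega^{U_0}$ by
\[
s(R)=\{Y\mid\exists X\in R.\ \|Y\simeq X+1\|\}.
\]
Any bijection $X+1\simeq X'+1$ can be made to preserve the added point by
transposing two decidable points, and it then restricts to $X\simeq X'$. So
$X\in R$ if and only if $X+1\in s(R)$, and $s$ is injective. Its image misses the
maximal subset, as $0\notin s(R)$. A topos with an injective endomorphism and a
point disjoint from its image has a natural number object \cite[D5.1]{Joh}.

For $l:N$, define $H_l$ like $H$, but with $t_m$ given only for $m\leq l$ and the
equations only for $m<l$. The type $H_0$ is contractible. The restriction
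$H_{l+1}\to H_l$ is an equivalence, because its fibers have the form
$\sum_u(u=h_lt_l)$. By induction for propositions, every $H_l$ is contractible.
Let $t_l$ be the last entry of its center. The center of $H_{l+1}$ restricts to
that of $H_l$, which gives $t_{l+1}=h_lt_l$. Thus $H$ has an element.

By function extensionality, the type of identifications between two elements of
$H$ is again of the form $H$, for the family $m\mapsto(t_m=t'_m)$. It therefore
has an element, so $H$ is contractible.
\end{proof}

All sequences and towers are now indexed by $N$. The limit of a tower
$r_m:T_{m+1}\to T_m$ is the type
$\lim T=\sum_{x:\prod_mT_m}\prod_m(r_mx_{m+1}=x_m)$. It is an equalizer of
products, so it commutes with products and finite limits.

\begin{lemma}\label{lem:tower}
Let $T$ be a tower.
\begin{enumerate}
\item If all $r_m$ are equivalences, then so is $\lim T\to T_0$.
\item The map $\lim_mT_m\to\lim_mT_{m+1}$ is an equivalence.
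\item If each $r_m$ comes with a factorization through a contractible type, then
$\lim T$ is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the fibers are contractible by Proposition~\ref{prop:nno}, with
$h_m=r_m^{-1}$. In (2) they have the form $\sum_{x_0}(r_0x_1=x_0)$, since
$N\simeq1+N$. In (3) each $r_m$ is constant at some $c_m$, so the limit is
$\sum_x\prod_m(c_m=x_m)$.
\end{proof}

A \emph{$k$-colimit} of a sequence $X_0\to X_1\to\cdots$ is a cocone whose tip
$X_\infty$ is a $k$-type, such that
\begin{equation}\label{eq:colim}
\prod_{X_\infty}Z\longrightarrow\lim_m\prod_{X_m}Z
\end{equation}
is an equivalence for all families $Z$ of $k$-types over $X_\infty$. Put
$X=\sum_mX_m$, and let $\sigma:X\to X$ be given by the transition maps. Then a
$k$-colimit is the same as a $k$-pushout of
\begin{equation}\label{eq:telescope}
X\xleftarrow{[\id,\sigma]}X+X\xrightarrow{[\id,\id]}X.
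\end{equation}

\begin{lemma}\label{lem:union}
Every sequence of injections between sets has an $\infty$-colimit.
\end{lemma}
\begin{proof}
Let $X_\infty$ be its colimit in the topos of sets, which is the increasing union
of the $X_m$. Let $P_m(x)$ be the proposition $x\in X_m$. The map
\eqref{eq:colim} is the product over $x:X_\infty$ of the maps
$Z(x)\to\lim_mZ(x)^{P_m(x)}$. Locally $P_l(x)$ holds for some $l$.

It thus suffices to prove the following proposition for a fixed type $W$, by
induction on $l$: for every increasing $P:N\to\Omega$ such that $P_l$ holds,
$W\to\lim_mW^{P_m}$ is an equivalence. The base case is
Lemma~\ref{lem:tower}(1). The step follows from Lemma~\ref{lem:tower}(2) and the
hypothesis for the shifted sequence.
\end{proof}

\section{Pushouts of \texorpdfstring{$0$}{0}-Truncated Maps}\label{sec:covers}

If a span $S$ has an effective pushout $D$, then each $d:D$ determines a local
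system on $S$, consisting of the paths that start at $d$. Kraus and von Raumer
\cite{KvR} characterized these systems by a universal property that does not
mention $D$. In this section we construct the systems directly and define $D$ to
be the type of all of them.

\subsection{Universal covers}

The \emph{total span} of a local system $E$ on $S$ is the span
\[
\tot E=\Bigl(\sum_bE_b\leftarrow\sum_aE_{fa}\to\sum_cE_c\Bigr)
\]
over $S$, whose right map is given by the $e_a$. A morphism of local systems
$E\to E'$ is the same as a section of the pullback of $E'$ to $\tot E$.

\begin{definition}
A \emph{$k$-universal cover} of $S$ at a vertex $v$ is a local system $T$ of
$k$-types, with an element of $T_v$, such that $\tot T$ is $k$-contractible.
\end{definition}

\begin{lemma}\label{lem:cover}
Suppose that $S$ has a $k$-universal cover $T^v$ in the context $v:B+C$. Then $S$
has a $(k+1)$-pushout $D$, which is effective if $k=\infty$. The map $B+C\to D$
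is surjective, and every identity type of $D$ is locally equivalent to some
$T^v_w$.
\end{lemma}
\begin{proof}
Choose a universe for which the family $T^v_w$ is small. In the type of small
local systems on $S$, let $D$ be the image of $v\mapsto T^v$. Arguing locally,
every $E:D$ consists of $k$-types and has a $k$-contractible total span.

We claim that $\sum_{E:D}E_v$ is contractible for each vertex $v$. It has an
element given by $T^v$. Let $(E,x)$ and $(E',x')$ be two elements. Since $\tot E$
is $k$-contractible, evaluation at $x$ is an equivalence from the type of
morphisms $E\to E'$ to $E'_v$. So there is a unique pointed morphism
$(E,x)\to(E',x')$, and likewise in the other direction. By uniqueness of pointed
endomorphisms the two are inverse. Univalence gives $(E,x)=(E',x')$, proving the
claim.

By the claim, the projection of spans $\sum_{E:D}\tot E\to S$ is an equivalence
on all three objects. The other projection is therefore a cocone on $S$ with tip
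$D$, which sends $v$ to $T^v$ and has fiber spans $\tot E$. The claim also gives
$(T^v=E)\simeq E_v$ \cite[Theorem~5.8.2]{HoTT}. This describes the identity types
of $D$ and shows that $D$ is a $(k+1)$-type. Now apply
Proposition~\ref{prop:recognition}.
\end{proof}

\subsection{The zigzag construction}

We use the construction of W\"arn \cite[Section~3]{War}, with $k$-pushouts in
place of pushouts. A span $S'=(B'\leftarrow A'\to C')$ over $S$ has two \emph{gap
maps}
\[
\lambda:A'\to B'\times_BA,\qquad\rho:A'\to A\times_CC'.
\]
If both are equivalences, then $S'$ is the total span of the local system formed
by its fibers.

Put $A''=B'\times_BA$. Suppose that $A''\xleftarrow{\lambda}A'\to C'$, regarded
as a span in the context $C$, has a $k$-pushout $C''\to C$. We then obtain a span
\[
LS'=(B'\leftarrow A''\to C'')
\]
over $S$ with invertible left gap map, and a map $S'\to LS'$ over $S$. Let $E$ be
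a local system of $k$-types on $LS'$, and write $\Gamma(X)$ for the product of
its restriction to $X$. The restriction map on sections is an equivalence:
\begin{equation}\label{eq:step}
\Gamma(LS',E)\simeq
\Gamma(B')\times_{\Gamma(A'')}\bigl(\Gamma(A'')\times_{\Gamma(A')}\Gamma(C')\bigr)
\simeq\Gamma(S',E).
\end{equation}
Exchanging the two sides defines $S'\to RS'$, with the symmetric properties.

\begin{lemma}\label{lem:zigzag}
Let $S_m=(B_m\leftarrow A_m\to C_m)$ be a sequence of spans over $S$ with
transition maps $S_m\to LS_m\to RLS_m\simeq S_{m+1}$. Suppose that $S_0$ is
$k$-contractible and has a vertex $v_0$ over $v$. Suppose also that the sequences
$B_m$, $A_m$, $C_m$ have $k$-colimits in the contexts $B$, $A$, $C$,
respectively. Then $S$ has a $k$-universal cover at $v$.
\end{lemma}
\begin{proof}
By their universal properties, the $k$-colimits form a span $S_\infty$ over $S$
receiving a cocone from the sequence $S_m$. Over $a:A$, its left gap map
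$\lambda_\infty$ is the map of $k$-colimits induced by the maps
$\lambda_m:(A_m)_a\to(B_m)_{fa}$.

For a $k$-type $Z$, precomposition $Z^{\lambda_\infty}$ is thus the limit of the
maps $Z^{\lambda_m}$. Each of its fibers is the limit of a tower of fibers of the
$Z^{\lambda_m}$. The morphism of arrows $\lambda_m\to\lambda_{m+1}$ factors
through an equivalence, namely the left gap map of $LS_m$. So the transition maps
of this tower factor through contractible types, and $Z^{\lambda_\infty}$ is an
equivalence by Lemma~\ref{lem:tower}(3). As $\lambda_\infty$ is a map between
$k$-types, it is an equivalence. The same argument applies to the right gap map,
using $RLS_m$. Hence $S_\infty\simeq\tot T$ for a local system $T$ of $k$-types,
and $v_0$ gives an element of $T_v$.

For a local system $E$ of $k$-types on $S_\infty$, we have
\[
\Gamma(S_\infty,E)\simeq\lim_m\Gamma(S_m,E)\simeq\Gamma(S_0,E)\simeq E_{v_0}.
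\]
The first equivalence comes from \eqref{eq:colim}, and the second from
\eqref{eq:step} and Lemma~\ref{lem:tower}(1). By Lemma~\ref{lem:vertex},
$S_\infty$ is $k$-contractible.
\end{proof}

W\"arn observed that for $0$-truncated maps the construction only involves
pushouts along monomorphisms. This allows us to carry it out with the pushouts of
Section~\ref{sec:mono}.

\begin{theorem}\label{thm:zero}
If $\C$ has enough universes, then every span of $0$-truncated maps has an
effective pushout.
\end{theorem}
\begin{proof}
Take $k=\infty$, and choose a closed universe for which $A,B,C$ are small. Let
$I$ be the type of spans $S'$ over $S$ such that $A',B',C'$ are small sets and
both gap maps are monomorphisms.

We show that $LS'$ exists and lies in $I$ for $S':I$. Since $f$ is $0$-truncated,
$A''=B'\times_BA$ is a small set. Since $\lambda$ is a monomorphism,
Theorem~\ref{thm:mono} and Remark~\ref{rem:sets} provide the pushout $C''$, which
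is a small set containing $C'$. It maps to $C$ by its universal property, and is
then also the pushout in the context $C$.

The new right gap map $\rho'':A''\to A\times_CC''$ is a map of sets, because $g$
is $0$-truncated. Suppose $\rho''x=\rho''y$. Then $x$ and $y$ have the same image
in $C''$, so by Remark~\ref{rem:sets} either $x=y$ or both lie in $A'$. On $A'$
the map $\rho''$ is the composite of the monomorphisms $\rho$ and
$A\times_CC'\to A\times_CC''$. So $x=y$ in both cases, and $LS'$ lies in $I$.
Note also that $S'\to LS'$ consists of injections. The same holds for $R$.

We thus have a map $RL:I\to I$. Given a vertex $v$, let $S_0:I$ consist of a
single vertex over $v$; it is $1\leftarrow0\to0$ or $0\leftarrow0\to1$, and is
$\infty$-contractible. Define $S_{m+1}=RLS_m$ by Proposition~\ref{prop:nno}. The
three resulting sequences have $\infty$-colimits by Lemma~\ref{lem:union}. These
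map to $B,A,C$, and are also the colimits in the corresponding slices. We
conclude by Lemmas~\ref{lem:zigzag} and~\ref{lem:cover}.
\end{proof}

\section{Truncated Pushouts}\label{sec:trunc}

Lemmas~\ref{lem:cover} and~\ref{lem:zigzag} suggest building $(k+1)$-pushouts
from $k$-pushouts. The obstacle is size. Lemma~\ref{lem:cover} passes to a larger
universe, whereas the recursion defining the zigzag sequence must stay in a
single one. In this section we find universes that are closed under $k$-pushouts.
The first step is a weak form of Rijke's replacement theorem \cite{Rij}, proved
without pushouts.

\begin{lemma}\label{lem:replacement}
For every closed universe $U$ and finite $n\geq-1$ there is a universe $V$ with
the following property. In any context, if an $n$-type $X$ has $U$-small identity
types and admits a surjection $s:K\to X$ with $K$ a $U$-small type, then $X$ is
$V$-small.
\end{lemma}
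\begin{proof}
For $n=-1$ take $V=\Omega$. Let $n\geq0$, and let $V'$ have the property for
$n-1$. Consider
\[
y:X\to U^K,\qquad yx=\lambda u.\,(su=x).
\]
By univalence, $\ap_y:(x=x')\to(yx=yx')$ is a map of $(n-1)$-types. Locally
$x=su$ for some $u$, and then evaluation at $\refl:su=su$ is a retraction of
$\ap_y$. The fibers of $\ap_y$ are identity types of fibers of this retraction,
so they are $(n-2)$-types. Hence $y$ is $(n-1)$-truncated.

For $R:U^K$ the types $(yx=R)$ are $U$-small, again by univalence. So the
$(n-1)$-type $F_R=\sum_x(yx=R)$ has $U$-small identity types, and it admits a
surjection from the $U$-small type $\sum_u(y(su)=R)$. It is therefore $V'$-small.
Since $X\simeq\sum_{R:U^K}F_R$, we can take for $V$ any closed universe for which
the maps $U\to1$, $U_*\to U$ and $V'_*\to V'$ are small.
\end{proof}

Fix a closed universe $U$ for which $N$ is small. Define propositions
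$\tau_j(X)$, by external recursion on $j\geq0$, as follows. The proposition
$\tau_0(X)$ says that $\pi_0X$ is $U$-small, and $\tau_{j+1}(X)$ says that
$\tau_j(x=y)$ holds for all $x,y:X$. Call $X$ \emph{tame} if it satisfies every
$\tau_j$. Tameness can be proved locally.

\begin{lemma}\label{lem:tame}
\leavevmode
\begin{enumerate}
\item Tame types include the $U$-small types and are closed under identity types,
dependent sums and binary coproducts.
\item A type with tame identity types that admits a surjection from a tame type
is tame.
\item For every finite $k\geq-1$ there is a universe whose small types are
exactly the tame $k$-types.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The statements on small types and identity types are immediate. We show by
induction on $j$ that $\tau_j$ is closed under dependent sums. The fiber of
$\pi_0(\sum_xY_x)\to\pi_0X$ over the class of $x$ is a set admitting a surjection
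from $\pi_0Y_x$, so it is small. Arguing locally, all fibers are small, which
proves the case $j=0$. The step holds because the identity types of a sum are
sums of identity types. Binary coproducts are sums over the small set $1+1$.

(2) A surjection induces a surjection on $\pi_0$, which gives $\tau_0$. The other
$\tau_j$ hold by assumption.

(3) For $k=-1$ take $\Omega$. Let $k\geq0$. By induction, choose a closed
universe $U'$ for which all tame $(k-1)$-types are small, and let $V$ be given by
Lemma~\ref{lem:replacement} for $U'$ and $k$. Let $X$ be a tame $k$-type. Each
fiber of $X\to\pi_0X$ is a $k$-type with $U'$-small identity types, and locally
admits a surjection from $1$. So it is $V$-small. Hence $X$ is small for a closed
universe $V''$ containing all $U$-small and $V$-small types, which can be chosen
independently of $X$. For $k$-types the conditions $\tau_j$ with $j>k$ are
automatic. The tame $k$-types are therefore cut out of $V''$ by a finite
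conjunction of propositions.
\end{proof}

\begin{theorem}\label{thm:trunc}
If $\C$ has enough universes, then every span has an $n$-pushout for every finite
$n\geq-1$. In particular, $\C^{\leq n}$ is reflective in $\C$ and has all finite
colimits.
\end{theorem}
\begin{proof}
We can choose $U$ so that a given span is small. It thus suffices to prove, by
induction on $k$, that in every context every span $S$ of tame types has a tame
$k$-pushout. For $k=-1$ take $\|B+C\|$.

Assume the statement for $k$. By Lemma~\ref{lem:tame}(3) there is a type $I$ of
all spans $S'$ over $S$ such that $B'\to B$, $A'\to A$ and $C'\to C$ have tame
$k$-types as fibers. Let $S':I$. The fibers of $A''\to A$ are fibers of
$B'\to B$, so they are tame $k$-types. The fibers of $A'$ and $A''$ over $c:C$
are sums of tame types over a fiber of $g$, so they are tame by
Lemma~\ref{lem:tame}(1). By the induction hypothesis, $LS'$ exists and lies in
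$I$. The same holds for $R$, so we have a map $RL:I\to I$.

Let $v$ be a vertex, say in $B$; the other case is symmetric. Let $B_0\to B$ have
as its fiber over $b$ the tame $k$-pushout of $(v=b)\leftarrow0\to0$, and let
$v_0:B_0$ be the image of $\refl$. For a family $Z$ of $k$-types over $B_0$, the
universal property and path induction give $\prod_{B_0}Z\simeq Z(v_0)$. So
$S_0=(B_0\leftarrow0\to0)$ is a $k$-contractible element of $I$.

Define $S_{m+1}=RLS_m$ by recursion. Since $N$ is small, the spans
\eqref{eq:telescope} formed from the fibers of the three sequences consist of
tame types. So the required $k$-colimits exist and are tame.
Lemma~\ref{lem:zigzag} gives $k$-universal covers consisting of tame types.
Lemma~\ref{lem:cover} then gives a $(k+1)$-pushout of $S$, which is tame by
Lemma~\ref{lem:tame}(2). This completes the induction.

The $n$-pushout of $X\leftarrow0\to0$ is a reflection of $X$ into $\C^{\leq n}$.
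The $n$-pushout of a span in $\C^{\leq n}$ is a pushout there. Together with the
initial object, this gives all finite colimits \cite[Corollary~4.4.2.4]{Lur}.
\end{proof}

\section{Pushouts and the Axioms of an Elementary
\texorpdfstring{$\infty$}{oo}-Topos}\label{sec:topos}

An elementary $\infty$-topos in the sense of \cite{Shu17,Ras18} is a locally
Cartesian closed $\infty$-category with a subobject classifier, finite colimits
and enough suitably closed universes. We finish by showing that our results
cannot be extended to other truncation levels, and that the colimit axiom cannot
be dropped.

Each example is a full subcategory of a Grothendieck $\infty$-topos that contains
the subobject classifier and is closed under finite limits and dependent
products. Such a subcategory is locally Cartesian closed and has a subobject
classifier. The first example is well known; compare \cite{Ane}.

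\begin{example}\label{ex:finite}
In the full subcategory of $\Spc$ spanned by finite groupoids, the span
$1\leftarrow1+1\to1$, of type $(0,0)$, has no pushout. A pushout $D$ would
receive a map from $S^1$ through which all maps $S^1\to B(\mathbb Z/r)$ factor.
This is impossible, since the fundamental groups of $D$ are finite.
\end{example}

The next two examples are subcategories of $\Fun(\Delta^1,\Spc)$, whose objects
we write as $X=(X_0\to X_1)$. The \emph{relative fibers} of a map $Y\to X$ are
the fibers of $Y_0\to X_0\times_{X_1}Y_1$. We use the description of dependent
products and universes in this $\infty$-topos from \cite{Shu15}.

\begin{lemma}\label{lem:arrow}
Let $\K_0\subseteq\K_1\subseteq\cdots$ be classes of spaces, each containing the
sets and closed under small limits. Suppose that a fibration with base in $\K_d$
and fibers in $\K_e$ has total space in $\K_{d+e}$. Let
$\C_\K\subseteq\Fun(\Delta^1,\Spc)$ consist of those $X_0\to X_1$ whose fibers
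all lie in a single $\K_d$.
\begin{enumerate}
\item $\C_\K$ contains the subobject classifier and is closed under finite limits
and dependent products.
\item Suppose that a span in $\C_\K$ has pushout $(K\to1)$ in
$\Fun(\Delta^1,\Spc)$, and also has a pushout in $\C_\K$. Then there is a map
$K\to D_0$, with $D_0$ in some $\K_d$, through which every map from $K$ to a
space in $\bigcup_e\K_e$ factors.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The subobject classifier is a map of sets, and fibers commute with limits.
Let $X\in\C_\K$ and let $Y\to X$ be any map. Its relative fibers are the fibers
of the induced maps from the fibers of $Y_0\to Y_1$ to those of $X_0\to X_1$. By
the two closure assumptions, $Y\in\C_\K$ if and only if these relative fibers lie
in a single $\K_d$. Given $Z\to Y\xrightarrow{u}X$ in $\C_\K$, each relative
fiber of $u_*Z\to X$ is a limit of relative fibers of $Z\to Y$, indexed by a
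fiber of $Y_0\to X_0$. Hence $u_*Z\in\C_\K$.

(2) Let $D$ be the pushout in $\C_\K$. The comparison $(K\to1)\to D$ induces an
equivalence on maps into every object of $\C_\K$. Testing against the objects
$\id_Z$, for all spaces $Z$, shows that $D_1\simeq1$. So $D_0$ lies in some
$\K_d$. Testing against $(Z\to1)$ for $Z\in\K_e$ gives the factorizations.
\end{proof}

For every space $K$, the object $(K\to1)$ is the pushout of the span
\begin{equation}\label{eq:cone}
(K\xrightarrow{\id}K)\longleftarrow(\emptyset\to K)\longrightarrow(\emptyset\to1).
\end{equation}
This span lies in $\C_\K$, and it has type $(-1,n)$ if $K$ is an $n$-type.

\begin{example}\label{ex:solvable}
Let $\K_d$ consist of the $1$-types whose fundamental groups are solvable of
derived length at most $d$. Such groups are closed under products and subgroups,
and derived length is subadditive in extensions. So Lemma~\ref{lem:arrow}
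applies.

Take $K=BG$ in \eqref{eq:cone}, with $G$ free of rank two. If this span had a
pushout in $\C_\K$, there would be a $d$ such that every homomorphism from $G$ to
a solvable group kills the derived subgroup $G^{(d)}$. Then $G^{(d)}=G^{(d+1)}$,
which is false since $G^{(d)}$ is a nontrivial free group. So a span of type
$(-1,1)$ need not have a pushout.
\end{example}

\begin{example}\label{ex:truncated}
Let $\K_d$ consist of all $d$-types. Then $\C_\K$ has enough universes. Indeed,
for $\kappa$ inaccessible, consider the maps $Y\to X$ such that $Y_1\to X_1$ has
$\kappa$-small fibers and the relative fibers are $\kappa$-small $d$-types. Every
map of $\C_\K$ belongs to such a class. The class is closed under composition,
diagonals and dependent products, since $d$-types are closed under sums, identity
types and products. It is classified by $V_0\to V_1$, where $V_1$ is the space of
$\kappa$-small spaces and the fiber over $F$ is the space of families of
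$\kappa$-small $d$-types on $F$. These fibers are $(d+1)$-types, so the universal
map lies in $\C_\K$.

Now take $K=\mathbb{RP}^2$. The object $(K\to1)$ is the pushout of the span
\eqref{eq:cone}, of type $(-1,\infty)$. It is also the pushout of the span
\[
(S^1\to1)\xleftarrow{\ 2\ }(S^1\to1)\longrightarrow(1\to1),
\]
of type $(0,1)$. If either span had a pushout in $\C_\K$, then all Postnikov
truncations of $K$ would factor through one truncated space. This is impossible,
as $S^2$ has infinitely many nonzero homotopy groups \cite{Ser}.
\end{example}

Combining these examples with the constructions gives the classification.

\begin{theorem}\label{thm:sharp}
Let $-1\leq m\leq n\leq\infty$. Spans of type $(m,n)$ have pushouts
\begin{enumerate}
\item in every locally Cartesian closed $\infty$-category with a subobject
classifier if and only if $m=-1$ and $n\leq0$;
\item in every such $\infty$-category with enough universes if and only if either
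$m=-1$ and $n<\infty$, or $m=n=0$.
\end{enumerate}
In all these cases the pushouts are effective.
\end{theorem}
\begin{proof}
The positive statements are Theorems~\ref{thm:mono} and~\ref{thm:zero}. Every
pair excluded in (1) is componentwise at least $(0,0)$ or $(-1,1)$, so
Example~\ref{ex:finite} or~\ref{ex:solvable} applies. Every pair excluded in (2)
is at least $(-1,\infty)$ or $(0,1)$, so Example~\ref{ex:truncated} applies.
\end{proof}

When finite colimits are assumed, it is natural to require the universes to be
closed under them. Our last result shows that keeping this requirement, for the
colimits that exist, does not bring back the others.

\begin{theorem}\label{thm:counter}
There is a locally Cartesian closed $\infty$-category $\C$ with a subobject
classifier which does not have all pushouts, although every map is small for a
closed universe with the following property: for every $Z$, the small maps into
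$Z$ are closed under all finite colimits that exist in $\C_{/Z}$.
\end{theorem}
\begin{proof}
For an $\infty$-category $\A$, let $\Fam(\A)$ be the $\infty$-category of pairs
$(X,M)$ consisting of a space $X$ and a functor $M:X\to\A$. If $\A$ is
presentable and stable, then $\Fam(\A)$ is an $\infty$-topos; this was
conjectured by Joyal and proved by Hoyois \cite{Hoy}. The construction $\Fam$
preserves adjunctions, fully faithful functors and left exact functors.

\emph{The category.} Let $Q$ be the category with objects $0,1,2,\dots$ and
$\infty$, whose nonidentity arrows are a countably infinite set of arrows
$i\to\infty$ for each $i\in\mathbb N$. Let $\A=\Fun(Q,\Sp)$, where $\Sp$ is the
$\infty$-category of spectra. An object of $\A$ consists of spectra and maps
\[
\theta_i:M_i\to\prod_{\mathbb N}M_\infty\qquad(i\in\mathbb N).
\]
Let $\A_n$ be the full subcategory where $\theta_i$ is invertible for $i\geq n$.
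It is presentable and stable, and it has an exact reflector, which replaces $M_i$
by $\prod_{\mathbb N}M_\infty$ for $i\geq n$. Put $\Y=\Fam(\A)$ and
$\Y_n=\Fam(\A_n)$. We obtain left exact localizations $L_n:\Y\to\Y_n$, which are
jointly conservative. Let
\[
\C=\bigcup_n\Y_n\subseteq\Y.
\]

The inclusion of a left exact localization preserves finite limits and dependent
products, so $\C$ is closed under these. Monomorphisms in a stable
$\infty$-category are invertible, so the subobjects of $(X,M)$ correspond to
those of $X$. Hence the subobject classifier of $\Y$ is $(1+1,0)$, which lies in
$\C$.

\emph{Colimits.} Suppose that a finite diagram in $\C$ has colimit $D$ in $\C$
and colimit $Y$ in $\Y$. The comparison $Y\to D$ induces an equivalence on maps
into each object of each $\Y_n$. So it is inverted by every $L_n$, and is an
equivalence. Thus a finite diagram has a colimit in $\C$ exactly when its colimit
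in $\Y$ lies in $\C$.

Let $M\in\A_0$ have $M_\infty=H\mathbb Z$, and regard it as a constant family on
the discrete space $\mathbb N$. The span
\[
(1,0)\longleftarrow(\mathbb N,0)\longrightarrow(\mathbb N,M)
\]
lies in $\C$, and its pushout in $\Y$ is $(1,\bigoplus_{\mathbb N}M)$. On
$\pi_0$, every $\theta_i$ of this object is the map
$\bigoplus_{\mathbb N}\prod_{\mathbb N}\mathbb Z\to
\prod_{\mathbb N}\bigoplus_{\mathbb N}\mathbb Z$, whose image does not contain
the identity matrix. So the span has no pushout in $\C$.

\emph{Universes.} A map of $\C$ lies in some $\infty$-topos $\Y_n$. For a
sufficiently large inaccessible $\kappa$ it is relatively $\kappa$-compact there,
and the relatively $\kappa$-compact maps of $\Y_n$ are classified by a closed
universe $U$; see \cite[Section~6.1.6]{Lur} and \cite{LM}. They are closed under
finite colimits in slices of $\Y_n$, since colimits are universal and
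$\kappa$-compact objects are closed under finite colimits. Univalence and
closedness are expressed by finite limits and dependent products, so $U$ is also
a closed universe in $\C$.

Since $U_*\to U$ lies in $\Y_n$ and $L_n$ is left exact, a map $Y\to Z$ of $\C$
is $U$-small if and only if
\begin{enumerate}
\item[(a)] $L_nY\to L_nZ$ is $U$-small, and
\item[(b)] $Y\to Z\times_{L_nZ}L_nY$ is an equivalence.
\end{enumerate}
Let $(-)_i$ and $\Phi$ be the functors $\Y\to\Fam(\Sp)$ induced by $M\mapsto M_i$
and $M\mapsto\prod_{\mathbb N}M_\infty$. Condition (b) says that
$Y_i\to Z_i\times_{\Phi Z}\Phi Y$ is an equivalence for all $i\geq n$.

Let $Y$ be the colimit in $\C_{/Z}$ of a finite diagram of $U$-small maps
$Y^\alpha\to Z$. The forgetful functor $\C_{/Z}\to\C$ is a left adjoint, so $Y$
is the colimit in $\C$, and hence in $\Y$. Condition (a) holds because
$L_n:\Y\to\Y_n$ preserves colimits. The functors $(-)_i$ are left adjoints, so
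they preserve this colimit. So does $\Phi$: the whole cocone lies in some $\Y_j$,
where $\Phi$ agrees with $(-)_j$. For $i\geq n$, universality of colimits in
$\Fam(\Sp)$ now gives
\[
Y_i\simeq\operatorname*{colim}_\alpha Y^\alpha_i
\simeq\operatorname*{colim}_\alpha\bigl(Z_i\times_{\Phi Z}\Phi Y^\alpha\bigr)
\simeq Z_i\times_{\Phi Z}\Phi Y.
\]
This is (b), so $Y\to Z$ is $U$-small.
\end{proof}

\end{document}
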